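\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,esint,cite}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title[Sharp visibility of regularized cloaks]{Sharp Visibility of Regularized Acoustic Cloaks with an Arbitrary Generating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

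\begin{document}

\begin{abstract}
We determine the accuracy of the regularized cloaks obtained by blowing up the $\delta$-neighborhood $\Gamma_\delta$ of an arbitrary compact set $\Gamma\subset\RR^3$. Deng, Liu and Uhlmann proved the upper bound $\delta^2$ for a smooth arc, and $\epsilon+\delta$ for a flat square illuminated within $\epsilon$ of grazing incidence. We construct a lossy layer whose scattering amplitude is bounded by the virtual mass of $\Gamma_\delta$, uniformly in the geometry and in the cloaked content. Conversely, on a frequency band, no passive layer whose sound speed is at most that of the background does better than the virtual mass of the cloaked region. Within this class, $\Gamma$ generates a full-cloak if and only if it is removable for $H^1$. The rate is exactly $|\Gamma_\delta|$ if $\Gamma$ has Assouad dimension less than two, whereas the optimal rate for general rectifiable curves is $\delta^{3/2}$. For any compact subset of a plane with normal $n$ we obtain the sharp partial-cloaking estimate $|\hat x\cdot n|\,|d\cdot n|+\delta$.
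\end{abstract}

\maketitle

\section{Introduction}

We study how well a transformation-optics cloak can hide an arbitrary object from time-harmonic acoustic waves. The construction is due to Greenleaf, Lassas and Uhlmann \cite{GLU} for the conductivity equation, and to Leonhardt \cite{Leo} and Pendry, Schurig and Smith \cite{PSS} for electromagnetic waves. A small set, called the generating set, is opened into a hole by a change of variables. Since the resulting medium is singular, one blows up a $\delta$-neighborhood of that set instead \cite{KSVW}. For the Helmholtz equation one also inserts a lossy layer, without which certain contents resonate \cite{KOVW}. If the generating set is a point of $\RR^3$, the scattering is of order $\delta$ for the layer of \cite{KOVW} and of order $\delta^3$ for that of \cite{LS}. Multiple coatings give further gains \cite{AKLL}.

Li, Liu, Rondi and Uhlmann \cite{LLRU} admitted convex sets and Lipschitz screens as generating sets, and proved convergence without a rate. Rates were found by Deng, Liu and Uhlmann \cite{DLU}; see \cite{DLU2} for the Maxwell system. Theorem 4.1 of \cite{DLU} bounds the scattering amplitude by $C\delta^2$ for a smooth simple arc. Theorem 5.1 of \cite{DLU} bounds it by $C(\epsilon+\delta)$ for a flat square with normal $n$ and incident directions $d$ such that $|d\cdot n|\le\epsilon$. To our knowledge these are still the best content-independent estimates for generating sets other than a point. They leave three questions. Are the rates optimal? What are they in the absence of smoothness? Which sets generate a cloak at all?

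We answer these questions by means of the virtual mass $\m$, the energy of the disturbance that a set causes in a uniform ideal flow. Let $K\subset D$ be the cloaked region and the virtual domain, with no regularity assumed. We design a lossy layer in $D\setminus K$ whose scattering amplitude is at most $C\m(D)$ for every content. We also show that every passive layer in which sound is no faster than in the background has an amplitude of at least $c\,\m(K)$, for some content and some frequency in any given band. It follows that such layers give a full-cloak precisely when the generating set $\Gamma$ is removable for $H^1$. If $\Gamma$ has Assouad dimension less than two, layers of the kind used in \cite{DLU} suffice, and the amplitude is comparable to the volume $|\Gamma_\delta|$ for every content and at each frequency. This contains \cite[Theorem 4.1]{DLU} and proves its sharpness, which was supported there by numerical evidence. The rate $\delta^2$ does not extend to all curves of finite length: the optimal exponent for that class is $3/2$. Finally, we extend \cite[Theorem 5.1]{DLU} to all compact flat sets, replace $\epsilon$ by the product $|\hat x\cdot n||d\cdot n|$, and prove a matching lower bound.

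Our proofs are variational and do not rely on the layer potential expansions of \cite{DLU}. They draw on several earlier ideas. Control of the field in the layer through its absorption comes from \cite{KOVW,LS,LLRU}. Inclusions of arbitrary shape were treated in \cite{CV,CO} under restrictions on the contrast, and a Neumann capacity akin to $\m$ measures small changes of boundary conditions in \cite{BDV}. Our extension lemma follows the pattern of Lipschitz truncation \cite{AF}, and the exponent $3/2$ is that of the Poincar\'e inequalities for functions with a small jump set \cite{DCL,CCS}. The lower bound starts from the Herglotz property of the forward amplitude, which underlies the sum rules of \cite{SGK,Nor,MA}. Those rules involve all frequencies, while the finite-band bounds of \cite{CM,CMW} are quasistatic. Here we need a finite-band bound for the full Helmholtz equation that matches the upper bound for every shape.

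Section 2 describes the scattering problem and the lossy layers. Section 3 relates the virtual mass to the extension of Sobolev functions. The full-cloak is treated in Section 4 and the partial-cloak in Section 5. The main results are Theorems \ref{th:main}, \ref{th:sets}, \ref{th:assouad} and \ref{th:flat}.

\section{Acoustic scattering and lossy layers}

A medium is a pair $(\sigma,q)$ of bounded measurable functions, independent of the frequency, where $\sigma$ is a real symmetric matrix and $q$ is a complex scalar. All media are assumed regular: $\sigma\ge cI$, $\Re q\ge c$ and $\Im q\ge0$ for some $c>0$. None of our estimates depends on this $c$.

Fix $R\ge1$ and a compact set $\I\subset(0,\infty)$ of wave numbers. Let $B_r$ be the ball of radius $r$ about the origin and put $B=B_{3R}$. Fix a smooth radial function $\zeta$ that equals $1$ on $B_{2R}$ and is supported in $B_{5R/2}$. For a nonempty compact set $\Gamma$ we write $\Gamma_\delta=\{x:\dist(x,\Gamma)<\delta\}$.

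A virtual structure consists of nonempty open sets $K\subset D\subset B_R$ and a medium equal to $(I,1)$ outside $D$. The medium in $L=D\setminus K$ is chosen by the designer. The medium in $K$, called the content, is arbitrary. Given $\omega\in\I$ and an entire solution $f$ of $\Delta f+\omega^2f=0$, the total field $u\in H^1_{loc}(\RR^3)$ satisfies
\begin{equation}\label{eq:helm}
\dv(\sigma\nabla u)+\omega^2qu=0,\qquad u-f=\frac{e^{i\omega|x|}}{|x|}u_\infty(\hat x)+O(|x|^{-2}),
\end{equation}
with $u-f$ radiating and $\hat x=x/|x|$. A solution exists by the Fredholm alternative, and it is unique outside $B_R$ by Rellich's lemma. For $f=e^{i\omega x\cdot d}$ we write $u_\infty(\hat x,d)$. For a second entire solution $g$ put
\[
\F(f,g)=\int_{\p B}\big((u-f)\,\p_\nu g-g\,\p_\nu(u-f)\big).
\]
Then $4\pi u_\infty(\hat x)=\F(f,e^{-i\omega\hat x\cdot y})$, and Green's formula gives the optical theorem (cf.\ \cite{CK})
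\begin{equation}\label{eq:optical}
4\pi\,\Im u_\infty(d,d)=\omega\|u_\infty(\cdot,d)\|_{L^2(\mathbb S^2)}^2+\omega^2\int\Im q\,|u|^2 .
\end{equation}
The \emph{visibility} of a design is
\[
\V=\sup\big\{|u_\infty(\hat x,d)|:\ \hat x,d\in\mathbb S^2,\ \omega\in\I,\ \text{all contents}\big\}.
\]

The physical cloak is the push-forward of the virtual structure by a bi-Lipschitz map $F$ that equals the identity outside a bounded set. The push-forward preserves $u_\infty$ and maps the regular contents of $K$ onto those of $F(K)$; see \cite[Section 2]{DLU}. Thus $\V$ is also the visibility of the physical cloak, whatever $F$ is, and we work in the virtual space from now on.

\begin{defn}\label{def:layer}
Fix $0<\lambda\le1$. Let $\delta>0$ and $\tau\in L^\infty(D)$ with $\tau\ge1$. The medium in $L$ is a \emph{lossy layer of thickness $\delta$ and weight $\tau$} if there is a Lipschitz function $\chi:\RR^3\to[0,1]$, with $\chi=0$ on $K$ and $\chi=1$ outside $D$, such that a.e.\ in $L$
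\begin{equation}\label{eq:layer}
\lambda\delta^2\tau I\le\sigma\le\frac\tau\lambda I,\qquad \sigma\nabla\chi\cdot\nabla\chi\le\frac\tau\lambda,\qquad \Im q\ge\lambda\tau,\qquad |q|\le\frac\tau\lambda .
\end{equation}
\end{defn}

The layers of \cite{DLU} have weight $\tau=1$. There $q=\alpha+i\beta$, and $\sigma$ has the eigenvalue $\gamma\delta^2$ in the directions stretched by the blow-up map and $\gamma$ in the others. One takes for $\chi$ a fixed cut-off function composed with that map. Whenever $\dist(K,\RR^3\setminus D)\ge\delta/2$, another example is the isotropic layer
\begin{equation}\label{eq:model}
\sigma=\delta^2\tau I,\qquad q=(1+i)\tau\qquad\text{in }L,
\end{equation}
with $\chi=\min\{1,2\dist(\cdot,K)/\delta\}$ and $\lambda=1/4$.

\begin{defn}
Fix $\Lambda\ge1$. A medium is \emph{slow} if $\sigma\le\min\{\Lambda,\Re q\}I$ a.e.
\end{defn}

The inequality $\sigma\le(\Re q)I$ says that the local sound speed does not exceed that of the background. A slow medium need not satisfy \eqref{eq:layer}, and it may be lossless.

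\section{Virtual mass and extension sets}

The \emph{virtual mass} of a bounded open set $K$ is
\begin{equation}\label{eq:mass}
\m(K)=\min\Big\{\sum_{j=1}^3\int_{\RR^3}|J_j-e_j|^2:\ \dv J_j=0\text{ in }\RR^3,\ J_j=0\text{ a.e.\ in }K\Big\}.
\end{equation}
For a smooth solid body it equals $3|K|$ plus the trace of the classical added mass tensor \cite{SS}. It is finite, translation invariant and increasing in $K$. Moreover $\m(K)\ge3|K|$ and $\m(rK)=r^3\m(K)$. Let $\mathcal T$ be the set of real Lipschitz functions that vanish outside $B$ and are bounded by $6R$.

\begin{lem}\label{le:dual}
If $K\subset B_R$, then
\[
\m(K)\le3|K|+C\max_j\,\sup_{\varphi\in\mathcal T}\int_{B\setminus K}\big(2\p_j\varphi-|\nabla\varphi|^2\big).
\]
\end{lem}

\begin{proof}
The field $J_j=(e_j-Y)1_{K^c}$ is divergence free exactly when $\int_{K^c}Y\cdot\nabla\varphi=\int_{K^c}\p_j\varphi$ for all $\varphi\in C_c^\infty(\RR^3)$. By the Riesz theorem, $\m(K)=3|K|+\sum_jN_j^2$, where $N_j$ is the norm of the functional $\varphi\mapsto\int_{K^c}\p_j\varphi=-\int_K\p_j\varphi$ with respect to $\|\nabla\varphi\|_{L^2(K^c)}$.

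Replace $\varphi$ by $\zeta(\varphi-c)$, where $c$ is its mean on $B\setminus B_R$. The functional is unchanged, and by the Poincar\'e inequality the seminorm grows by a bounded factor. Hence $N_j^2$ is at most $C$ times the supremum over $\varphi\in C_c^\infty(B)$ of
\[
\int_{B\setminus K}(2\p_j\varphi-|\nabla\varphi|^2)=\int_{B\setminus K}\big(1-|\nabla(x_j-\varphi)|^2\big).
\]
Truncating $x_j-\varphi$ in $B$ at the levels $\pm3R$ does not decrease this integral, and it replaces $\varphi$ by an element of $\mathcal T$.
\end{proof}

For $v\in H^1(B)$ and measurable $G\subset B$ we write $\|v\|_{H^1(G)}^2=\int_G(|v|^2+|\nabla v|^2)$.

\begin{defn}
An open set $E$ with $D\subset E\subset B_{2R}$ is an \emph{extension set} for $D$ with constant $M$ if for every $v\in H^1(B)$ there is $\tilde v\in H^1(B)$ such that
\[
\tilde v=v\ \text{ a.e.\ in }B\setminus E,\qquad \|\tilde v\|_{H^1(B)}\le M\|v\|_{H^1(B\setminus D)}.
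\]
\end{defn}

Cubes have sides parallel to the axes, $l(Q)$ is the side length of $Q$, and $aQ$ is its concentric dilate. Put $\theta=80^{-3}/4$.

\begin{lem}\label{le:whitney}
Let $D\subset E\subset B_{2R}$ be open, let $h\ge0$ vanish on $D$, and let $\kappa\ge1$. Suppose that every open cube $Q\not\subset E$ satisfies $\fint_Qh^2\le\kappa$, and that for each such $Q$ and each real $v\in C_c^\infty(\RR^3)$ there is $c_Q\in\RR$ with
\begin{equation}\label{eq:weakP}
\Big|\Big\{x\in Q:\ |v-c_Q|>\kappa\,l(Q)\fint_Qh|\nabla v|\Big\}\Big|\le\theta|Q|.
\end{equation}
Then $E$ is an extension set for $D$, with a constant depending only on $\kappa$ and $R$.
\end{lem}

\begin{proof}
Let $Q_i$ be the Whitney cubes of $E$ and $\eta_i$ the associated partition of unity \cite[Chapter VI]{Stein}. Thus $\diam Q_i\le\dist(Q_i,E^c)\le4\diam Q_i$, and the sides of touching cubes differ by a factor of at most $4$. For real $v\in C_c^\infty$, let $m_i$ be a median of $v$ on $Q_i$, and put
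\[
\tilde v=v+\sum_i\eta_i(m_i-v).
\]
On the support of $\eta_i$ we have $|m_i-v|\le Cl(Q_i)\|\nabla v\|_\infty$. So the sum is Lipschitz and vanishes outside $E$.

The open cube $\hat Q_i=20Q_i$ meets $E^c$. Every $Q_j$ touching $Q_i$ lies in $\hat Q_i$ and has volume at least $4\theta|\hat Q_i|$. By \eqref{eq:weakP}, $|m_j-c_{\hat Q_i}|\le\kappa l(\hat Q_i)\fint_{\hat Q_i}h|\nabla v|$. Therefore
\[
|\nabla\tilde v|\le C\fint_{\hat Q_i}h|\nabla v|\quad\text{on }Q_i .
\]
Let $g=\fint_{Q_j}h|\nabla v|$ on each $Q_j$, and $g=h|\nabla v|$ outside $E$. Since $\fint_{Q_j}h^2\le20^3\kappa$ and $h^2\le\kappa$ a.e.\ outside $E$, the Cauchy--Schwarz inequality gives $\|g\|_{L^2}\le C\|\nabla v\|_{L^2(D^c)}$. A Whitney cube that meets $\hat Q_i$ has diameter at most $\diam\hat Q_i$, so it lies in $60Q_i$. Hence $|\nabla\tilde v|\le C\fint_{60Q_i}g$ on $Q_i$, and the Hardy--Littlewood maximal theorem yields
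\[
\|\nabla\tilde v\|_{L^2(\RR^3)}\le C\|\nabla v\|_{L^2(D^c)}.
\]

Given $v\in H^1(B)$, extend it beyond $B$ using only its values on $B\setminus B_{2R}$, and approximate its real and imaginary parts by smooth functions $v_n$. Since $\tilde v_n=v_n$ on $B\setminus B_{2R}$, the Poincar\'e inequality bounds $\tilde v_n$ in $H^1(B)$. A weak limit has the required properties.
\end{proof}

We construct two extension sets. The first is defined through the flow in \eqref{eq:mass}, and the second is geometric.

\begin{lem}\label{le:flow}
If $D\subset B_R$ is open and $\m(D)$ is small enough, then $D$ has an extension set $E$ with $|E|\le C\m(D)$. All constants depend only on $R$.
\end{lem}

\begin{proof}
Let $J=(J_1,J_2,J_3)$ be the minimizer in \eqref{eq:mass}. For a constant $c_0\le1$ to be chosen, let $E$ be the union of the open cubes with $\fint_Q|J-I|^2>c_0$. Then $D\subset E$, and $|E|\le C\m(D)/c_0$ by the Vitali lemma. Outside $\overline{B_R}$ the fields $J_j$ are divergence free and, by minimality, curl free. They are thus harmonic there, and $|J-I|^2\le C\m(D)$ for $|x|\ge3R/2$. If $\m(D)$ is small, every cube in the definition of $E$ is small and meets $B_{3R/2}$. So $E\subset B_{2R}$.

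We apply Lemma \ref{le:whitney} with $h=|J|$. Let $Q\not\subset E$, and rescale it to unit size. Clearly $\int_Qh^2\le8$. Let $y$ be Lipschitz with $0\le y\le t$ and mean $y_Q$. By Bogovski\u\i's theorem \cite[Section III.3]{Galdi} there is $\xi\in W_0^{1,4}(Q)^3$, of norm at most $C$, whose divergence is $\operatorname{sgn}(y-y_Q)$ minus its mean. In particular $\|\xi\|_\infty\le C$. As $\dv J_j=0$,
\begin{align*}
\int_Q|y-y_Q|=\int_Qy\dv\xi&=\sum_j\int_Q\big(y\,(e_j-J_j)\cdot\nabla\xi_j-\xi_j\,J_j\cdot\nabla y\big)\\
&\le C\Big(t\sqrt{c_0}+\int_Qh|\nabla y|\Big).
\end{align*}
Let $c_Q$ be a median of $v$ on $Q$ and take $y=\min\{(v-c_Q)_\pm,t\}$. This function vanishes on half of $Q$, so $y_Q\le2\int_Q|y-y_Q|$. Hence
\[
|\{x\in Q:|v-c_Q|\ge t\}|\le C_1\Big(\sqrt{c_0}+\frac1t\int_Qh|\nabla v|\Big)\qquad(t>0),
\]
with an absolute constant $C_1$. This gives \eqref{eq:weakP} if $C_1\sqrt{c_0}\le\theta/2$ and $\kappa\ge2C_1/\theta$.
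\end{proof}

Recall that $\Gamma$ has Assouad dimension less than two if there are $s<2$ and $C_0$ such that, for $0<\rho\le r$,
\begin{equation}\label{eq:assouad}
\begin{gathered}
\text{a subset of $\Gamma$ that is $\rho$-separated and lies in a ball of radius $r$}\\
\text{has at most $C_0(r/\rho)^s$ points.}
\end{gathered}
\end{equation}

\begin{lem}\label{le:hull}
Let $D\subset\Gamma_{\delta/\lambda}\cap B_R$ be open and put $P=|\Gamma_\delta|/\delta$. If $P$ is small enough, then $D$ has an extension set $E$ with $|E|\le CP^{3/2}$, all constants depending only on $R$ and $\lambda$. If \eqref{eq:assouad} holds, then also $E\subset\Gamma_{A\delta}$ with $A=A(\lambda,s,C_0)\ge1$.
\end{lem}

\begin{proof}
Call an open cube $Q$ opaque if the projection of $D\cap Q$ on some coordinate plane has area larger than $\theta\,l(Q)^2/6$. Let $E$ be the union of the opaque cubes. It contains $D$.

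Let $Q$ be a cube that is not opaque, rescaled to unit size. Join $x,y\in Q$ by the path through $(y_1,x_2,x_3)$ and $(y_1,y_2,x_3)$. The pairs whose path meets $D$ have measure at most $\theta/2$. The integral of $|v(x)-v(y)|$ over the other pairs is at most $3\int_{Q\setminus D}|\nabla v|$. By Chebyshev's inequality and Fubini's theorem, \eqref{eq:weakP} holds with $h=1_{D^c}$, $\kappa=6/\theta$ and $c_Q=v(y)$ for a suitable $y$.

Let $z_1,\dots,z_n$ be a maximal $\delta$-separated subset of $\Gamma$, so that $n\delta^2$ is comparable to $P$. The balls of radius $(1+1/\lambda)\delta$ about these points cover $D$. Thus an opaque cube with $l(Q)\ge\delta$ satisfies
\begin{equation}\label{eq:opaque}
l(Q)^2\le C\delta^2\,\#\{i:z_i\in aQ\},\qquad a=3+2/\lambda .
\end{equation}
By the Vitali lemma, the union of these cubes has volume at most $C\sum_kl(Q_k)^3$ for a subfamily with disjoint dilates $aQ_k$. This is at most $C(\sum_kl(Q_k)^2)^{3/2}\le CP^{3/2}$. The smaller opaque cubes cover a volume of at most $Cn\delta^3\le CP^{3/2}$. Every opaque cube meets $D$ and has side at most $CP^{1/2}$. So $E\subset B_{2R}$ for small $P$, and Lemma \ref{le:whitney} applies.

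Under \eqref{eq:assouad}, inequality \eqref{eq:opaque} gives $(l(Q)/\delta)^{2-s}\le C$. This proves the last assertion.
\end{proof}

\section{Regularized full-cloak}

We first state the main theorem, in which the shapes of the cloaked region and the virtual domain are arbitrary.

\begin{thm}\label{th:main}
Let $K\subset D\subset B_R$ be nonempty open sets.
\begin{enumerate}
\item[(i)] There are $m_0,C>0$, depending only on $R$ and $\I$, with the following property. If $\dist(K,\RR^3\setminus D)\ge\delta/2>0$ and $\m(D)\le m_0$, then for the weight $\tau$ in \eqref{eq:weight} below, the layer \eqref{eq:model} is slow and
\[
\V\le C\,\m(D).
\]
\item[(ii)] If $\I$ has positive Lebesgue measure, there is $c>0$, depending only on $R$, $\I$ and $\Lambda$, such that every slow medium in $L$ has
\[
\V\ge c\,\m(K).
\]
\end{enumerate}
\end{thm}

A compact set $\Gamma$ is \emph{removable} if $|\Gamma|=0$ and $H^1(\RR^3\setminus\Gamma)=H^1(\RR^3)$. This holds, for example, if its two-dimensional Hausdorff measure is zero; see \cite{Kos}.

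\begin{thm}\label{th:sets}
Let $\Gamma\subset B_R$ be compact, $K=\Gamma_{\delta/2}$ and $D=\Gamma_\delta\subset B_R$. Let $\I$ have positive measure, and let $\V_*(\delta)$ be the infimum of $\V$ over the slow media in $L$.
\begin{enumerate}
\item[(i)] $\V_*(\delta)\to0$ as $\delta\to0$ if and only if $\Gamma$ is removable.
\item[(ii)] If $P=|\Gamma_\delta|/\delta$ is small enough, the layer \eqref{eq:model} with the constant weight $\tau=P^{1/2}/\delta$ is slow and has $\V\le CP^{3/2}$. The constants depend only on $R$ and $\I$. In particular, $\V_*(\delta)\le C(l\delta)^{3/2}$ for small $\delta$ if $\Gamma$ is any curve of finite length $l>0$.
\item[(iii)] For each positive function $\varepsilon(\delta)$ tending to $0$ with $\delta$, there is a planar simple arc of finite length such that
\[
\limsup_{\delta\to0}\frac{\V_*(\delta)}{\varepsilon(\delta)\,\delta^{3/2}}=\infty .
\]
\end{enumerate}
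\end{thm}

\begin{thm}\label{th:assouad}
Let $\Gamma$ satisfy \eqref{eq:assouad} with $s<2$, let $\Gamma_{\lambda\delta}\subset K\subset D\subset\Gamma_{\delta/\lambda}\cap B_R$, and let $L$ carry any lossy layer of thickness $\delta$ and weight $1$. There are $\delta_0,c,C>0$, depending only on $R,\I,\lambda,s,C_0$, such that for $\delta<\delta_0$
\[
|u_\infty(\hat x,d)|\le C|\Gamma_\delta|\qquad\text{and}\qquad\Im u_\infty(d,d)\ge c|\Gamma_\delta|
\]
for every content, every $\omega\in\I$ and all $\hat x,d\in\mathbb S^2$.
\end{thm}

\begin{rem}
For a smooth arc, $s=1$ and $|\Gamma_\delta|$ is comparable to $\delta^2$. So Theorem \ref{th:assouad} contains \cite[Theorem 4.1]{DLU} and shows that it is sharp. The same rate holds for every finite union of bi-Lipschitz arcs. The von Koch curve, which has positive capacity, gives a full-cloak with the exact rate $\delta^{3-\log4/\log3}$. The arc in Theorem \ref{th:sets}(iii) shows that $s=2$ cannot be allowed, even for sets of finite length.
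\end{rem}

\begin{rem}
The constants in Theorem \ref{th:main} do not depend on the thickness of the layer. We may therefore take $K=\Gamma_r$ and $D=\Gamma_{r+\delta}$ and let $\delta\to0$. The infimum of $\V$ over all slow coatings of $\Gamma_r$ is then comparable to $\m(\Gamma_r)$, provided that $\m(\Gamma_r)<m_0$ and that $r$ is not one of the countably many jumps of $r\mapsto\m(\Gamma_r)$. The condition $\sigma\le(\Re q)I$ cannot be removed from part (ii), since a regularized point cloak is itself a coating that makes a fixed ball arbitrarily hard to see.
\end{rem}

\begin{rem}
The weight $\tau$ serves to damp nearly closed cavities of $\RR^3\setminus D$, which can act as Helmholtz resonators. We do not determine the visibility of the layers with $\tau=1$ for a general compact set, nor the dependence of the constants on $\I$.
\end{rem}

\subsection{Energy estimates}
In this subsection $L$ carries a lossy layer as in Definition \ref{def:layer}. Put $T=\int_D\tau$ and $[f]=\|f\|_{C^1(\overline B)}$. For $\varphi\in H^1(B)$ define
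\[
\en\varphi^2=\|\varphi\|_{H^1(B\setminus D)}^2+\int_L\big(\chi^2\sigma\nabla\varphi\cdot\nabla\bar\varphi+\tau|\varphi|^2\big).
\]
This seminorm does not involve the content. By \eqref{eq:layer}, $\en{\chi^2\varphi}\le C\en\varphi$.

Let $\mathcal N$ be the exterior Dirichlet-to-Neumann map on $\p B$. For a radiating field $w$ with amplitude $w_\infty$ one has $\Re\int_{\p B}\bar w\,\mathcal Nw\le0$ and $\Im\int_{\p B}\bar w\,\mathcal Nw=\omega\|w_\infty\|_{L^2}^2$; see \cite[Section 2.6]{Ned}. Set
\[
\A(w,\varphi)=\int_B(\sigma\nabla w\cdot\nabla\varphi-\omega^2qw\varphi)-\int_{\p B}\varphi\,\mathcal Nw .
\]
If $u$ solves \eqref{eq:helm}, then $w=u-\chi^2f$ satisfies $\A(w,\varphi)=\ell_f(\varphi)$ for all $\varphi\in H^1(B)$. Here $\ell_f=\ell_f^0-\ell_f^1$, with
\[
\ell_f^0(\varphi)=\int_D(\nabla f\cdot\nabla\varphi-\omega^2f\varphi),\qquad
\ell_f^1(\varphi)=\int_L\big(\sigma\nabla(\chi^2f)\cdot\nabla\varphi-\omega^2q\chi^2f\varphi\big).
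\]
Green's formula on $B$ expresses $\ell_f^0$ through integrals over $\p B$ and $B\setminus D$. Together with \eqref{eq:layer} this gives
\begin{equation}\label{eq:l1}
|\ell_f^0(\varphi)|\le C[f]\,\en\varphi,\qquad|\ell_f^1(\varphi)|\le CT^{1/2}[f]\,\en\varphi .
\end{equation}
We denote by $\|\ell_f\|$ the norm of $\ell_f$ with respect to $\en\cdot$.

\begin{lem}\label{le:energy}
For $w=u-\chi^2f$ and every entire solution $g$,
\begin{align}
\int_L\tau|w|^2+\|u_\infty\|_{L^2}^2&\le C\|\ell_f\|\,\en w,\label{eq:abs}\\
\en w^2&\le C\|w\|_{L^2(B\setminus D)}^2+C\|\ell_f\|\,\en w,\label{eq:garding}\\
|\F(f,g)|&\le\|\ell_g\|\,\en w+CT[f][g].\label{eq:far}
\end{align}
\end{lem}

\begin{proof}
Take the imaginary part of $\A(w,\bar w)=\ell_f(\bar w)$. Since $\Im q\ge0$ in $K$, we obtain \eqref{eq:abs}. The real part of $\A(w,\chi^2\bar w)=\ell_f(\chi^2\bar w)$ gives
\[
\int_B\chi^2\sigma\nabla w\cdot\nabla\bar w\le2\int_L\chi|w|\,|\sigma\nabla w\cdot\nabla\chi|+\omega^2\int_B\chi^2|q||w|^2+C\|\ell_f\|\,\en w .
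\]
Young's inequality, \eqref{eq:layer} and \eqref{eq:abs} now yield \eqref{eq:garding}. Next,
\begin{align*}
\int_{\p B}w\,\p_\nu g&=\int_B(\nabla g\cdot\nabla w-\omega^2gw),\\
\int_{\p B}g\,\mathcal Nw&=\int_B\big(\sigma\nabla w\cdot\nabla(\chi^2g)-\omega^2qw\chi^2g\big)-\ell_f(\chi^2g).
\end{align*}
Subtracting, we find $\F(f,g)=\ell_g(w)+\ell_f(\chi^2g)$. As $(1-\chi^2)g$ vanishes outside $D$, we have $\ell_f^0(\chi^2g)=\ell_f^0(g)$. Both this term and $\ell_f^1(\chi^2g)$ are bounded by $CT[f][g]$, which proves \eqref{eq:far}.
\end{proof}

Let $E$ be an extension set for $D$. We shall need the layer to absorb the waves that are trapped in $E$. The precise condition is that, for all $v\in H_0^1(B)$ vanishing on $K$,
\begin{equation}\label{eq:damp}
\|v\|_{L^2(E)}^2\le M\big(\|\tau^{1/2}v\|_{L^2(D)}+|E|^{1/3}\|v\|_*\big)\|v\|_*,
\end{equation}
where
\[
\|v\|_*^2=\|v\|_{H^1(B\setminus D)}^2+\int_D\tau\big(\delta^2|\nabla v|^2+|v|^2\big).
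\]

\begin{prop}\label{pr:upper}
Let $E$ be an extension set for $D$ with constant $M$, assume \eqref{eq:damp}, and put $\mu=|E|+T$. There are $\mu_0,C>0$, depending only on $R,\I,\lambda,M$, such that for $\mu\le\mu_0$
\[
\en{u-\chi^2f}\le C\mu^{1/2}[f]\qquad\text{and}\qquad\V\le C\mu .
\]
\end{prop}

\begin{proof}
Let $\tilde\varphi$ be the extension of $\varphi\in H^1(B)$. Testing the equation of $f$ with $\varphi-\tilde\varphi$, which vanishes outside $E$, we get
\begin{equation}\label{eq:swap}
\ell_f^0(\varphi)=\int_E(\nabla f\cdot\nabla\tilde\varphi-\omega^2f\tilde\varphi)-\int_{E\setminus D}(\nabla f\cdot\nabla\varphi-\omega^2f\varphi).
\end{equation}
With \eqref{eq:l1} this shows that $\|\ell_f\|\le C\mu^{1/2}[f]$. By \eqref{eq:far}, it remains to prove that $\en w\le C\|\ell_f\|$ for small $\mu$.

If this fails, there is a sequence of structures, contents, wave numbers $\omega_n\to\omega$ and incident fields such that $\mu_n\to0$, $\en{w_n}=1$ and $\|\ell_{f_n}\|\to0$. By \eqref{eq:abs}, $\int_{L_n}\tau_n|w_n|^2\to0$. The functions $v_n=\zeta\chi_nw_n$ satisfy $\|v_n\|_*\le C$ by \eqref{eq:layer}. Hence \eqref{eq:damp} gives
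\begin{equation}\label{eq:inE}
\|w_n\|_{L^2(E_n\setminus D_n)}\to0 .
\end{equation}

Along a subsequence, the extensions $\tilde w_n$ converge to some $w_*$, weakly in $H^1(B)$ and strongly in $L^2(B)$. Let $\varphi\in C^\infty(\overline B)$. Since $\en{\chi_n^2\varphi}$ is bounded, $\A_n(w_n,\chi_n^2\varphi)\to0$. This quantity differs from
\[
\int_B(\nabla\tilde w_n\cdot\nabla\varphi-\omega_n^2\tilde w_n\varphi)-\int_{\p B}\varphi\,\mathcal N_{\omega_n}\tilde w_n
\]
by integrals over subsets of $E_n$, which are $O(\mu_n^{1/2})$ by the Cauchy--Schwarz inequality and \eqref{eq:layer}. The map $\mathcal N_\omega$ is continuous in $\omega$. So $w_*$ extends to an entire radiating solution of the Helmholtz equation, and $w_*=0$. Thus $\|w_n\|_{L^2(B\setminus E_n)}\to0$. Together with \eqref{eq:inE}, this contradicts \eqref{eq:garding}.
\end{proof}

\subsection{The forward amplitude of a slow medium}
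In this subsection the whole medium, including the content, is slow. Let $k$ lie in the quadrant $\mathcal Q=\{\Re k>0,\ \Im k>0\}$. The form $\int(\sigma\nabla w\cdot\nabla\bar w-k^2q|w|^2)$ becomes coercive on $H^1(\RR^3)$ after multiplication by a unimodular constant. Hence the equation in \eqref{eq:helm}, with $k$ in place of $\omega$, has a unique solution $u_j\in e^{ikx_j}+H^1(\RR^3)$. Put $v_j=e^{-ikx_j}u_j$.

\begin{lem}\label{le:herglotz}
Let $\I$ have positive measure, and suppose that $|u_\infty(e_j,e_j)|\le V$ for all $\omega\in\I$, where $V>0$. Then for $k=e^{i\pi/4}$
\begin{equation}\label{eq:vj}
\int_{\RR^3}\big(\sigma\nabla v_j\cdot\nabla\bar v_j+|q-\sigma_{jj}|\,|v_j|^2\big)\le C(\I)\,V .
\end{equation}
\end{lem}

\begin{proof}
Let $k\in\mathcal Q$, $v=v_j$ and $z=v-1$. Then $\Delta z+2ik\,\p_jz=S$, where $S\in H^{-1}(\RR^3)$ has compact support and
\[
\langle S,\varphi\rangle=-\int(I-\sigma)(\nabla v+ikve_j)\cdot(\nabla\varphi-ik\varphi e_j)-k^2\int(q-1)v\varphi .
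\]
The function $H(k)=-\langle S,1\rangle/k$ is holomorphic in $\mathcal Q$. By the analytic Fredholm theorem it continues across the positive axis outside a discrete set. There the volume integral formula for the amplitude gives $\omega H(\omega)=4\pi u_\infty(e_j,e_j)$.

We compute $\Im H$. The function $-z$ is the convolution of $S$ with $e^{ik(|x|-x_j)}/(4\pi|x|)$, so $z=O(|x|^{-1})$. The symbol $p(\xi)=|\xi|^2+2k\xi_j$ satisfies $|p|\ge c(k)|\xi|^2$, so $1/p$ is locally integrable. It follows that $\hat z=-\hat S/p$, that $\nabla z\in L^2$, and that
\[
\langle S,\bar z\rangle=-(2\pi)^{-3}\int p\,|\hat z|^2,\qquad\Im\frac{\langle S,\bar z\rangle}k=\frac{\Im k}{|k|^2}\int|\nabla v|^2 .
\]
On the other hand, for some real number $t$,
\[
-\langle S,\bar v\rangle=\int(I-\sigma)\nabla v\cdot\nabla\bar v+kt+k^2\int(q-\sigma_{jj})|v|^2 .
\]
Since $1=\bar v-\bar z$, we conclude that
\begin{equation}\label{eq:ImH}
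\Im H(k)=\frac{\Im k}{|k|^2}\int\sigma\nabla v\cdot\nabla\bar v+\int\big(\Im k\,(\Re q-\sigma_{jj})+\Re k\,\Im q\big)|v|^2 .
\end{equation}
All terms are nonnegative, because the medium is slow.

Let $\eta=4\pi V/\min\I$. The function $\Re\big(i\eta/(H+i\eta)\big)$ is harmonic in $\mathcal Q$ with values in $[0,1]$, and its boundary values are at least $1/4$ a.e.\ on $\I$. At $e^{i\pi/4}$ it is therefore at least a quarter of the harmonic measure of $\I$. Hence $|H(e^{i\pi/4})|\le C\eta$, and \eqref{eq:vj} follows from \eqref{eq:ImH}.
\end{proof}

From $v_1,v_2,v_3$ we now build fields that are almost admissible in \eqref{eq:mass}.

\begin{lem}\label{le:fields}
Suppose that the hypothesis of Lemma \ref{le:herglotz} holds for $j=1,2,3$. Then there are fields $X_j\in L^2(B)^3$ such that
\begin{gather}
\Big|\int_BX_j\cdot\nabla\psi\Big|\le C\big(V^{1/2}\|\psi\|_{L^2}+V\|\psi\|_\infty\big)\quad\text{for }\psi\in H_0^1(B)\cap L^\infty,\label{eq:divX}\\
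\|X_j-e_j\|_{L^2(B)}^2\le CV,\label{eq:closeX}
\end{gather}
where $C=C(R,\I,\Lambda)$. If $\sigma=\epsilon I$ in $K$, then also $\|X_j\|_{L^2(K)}^2\le C(\epsilon^2+\epsilon V)$.
\end{lem}

\begin{proof}
Let $k=e^{i\pi/4}$, and put
\[
\E=\sum_i\big(\sigma\nabla v_i\cdot\nabla\bar v_i+|q-\sigma_{ii}||v_i|^2\big),\qquad\text{so that}\quad\int\E\le CV .
\]
Choose a smooth $G:\mathbb C\to[0,1]$ supported in $\{|z-1|<1/2\}$ with $G(1)=1$. Define
\[
\Theta=G(v_1)G(v_2)G(v_3),\qquad X_j=\Theta\Big(\sigma e_j+\frac{\sigma\nabla v_j}{ikv_j}\Big).
\]
The last assertion of the lemma is immediate. The equation for $v_j$ reads
\[
\int(\sigma\nabla v_j+ikv_j\sigma e_j)\cdot\nabla\varphi=\int\big(ik\,e_j\cdot\sigma\nabla v_j+k^2(q-\sigma_{jj})v_j\big)\varphi .
\]
Take $\varphi=\psi\Theta/(ikv_j)$. Since $1/2\le|v_i|\le3/2$ where $\Theta\ne0$, and $\sigma\le\Lambda I$, we get $|\int X_j\cdot\nabla\psi|\le C\int(\E^{1/2}+\E)|\psi|$. This is \eqref{eq:divX}.

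The matrix $N=(\Re q)I-\sigma$ is nonnegative, and $\sigma-\sigma_{11}I=N_{11}I-N$. Thus $|\sigma-\sigma_{11}I|\le C\min\{\Lambda,\operatorname{tr}N\}$, and $\Theta|\sigma-\sigma_{11}I|^2\le C\E$. With $\rho=\Theta\sigma_{11}\in[0,\Lambda]$ we obtain
\begin{equation}\label{eq:rho}
\|X_j-\rho e_j\|_{L^2(B)}^2\le CV .
\end{equation}
It remains to show that $\|\rho-1\|_{L^2(B)}^2\le CV$. Outside $B_R$ we have $\sigma=I$ and $|\rho-1|\le C\sum_i|v_i-1|$. The Sobolev inequality in $\RR^3\setminus B_R$ therefore gives $\|\rho-1\|_{L^2(B\setminus B_R)}^2\le CV$.

Let $b=(\rho-1)1_{B_R}$ and $\psi=\zeta\nabla\Delta^{-1}b$. As $b$ is bounded, $\|\psi\|_\infty\le C$. Moreover $\|\psi\|_{H^1}\le C\|b\|_{L^2}$ and $\dv\psi=b$ in $B_R$. By \eqref{eq:divX} and \eqref{eq:rho},
\[
\|b\|_{L^2}^2=\sum_j\int_B\rho\,\p_j\psi_j-\int_{B\setminus B_R}(\rho-1)\dv\psi\le C\big(V^{1/2}\|b\|_{L^2}+V\big).
\]
Hence $\|b\|_{L^2}^2\le CV$, and \eqref{eq:closeX} follows.
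\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $E$ be given by Lemma \ref{le:flow}. Define $\phi\in\dot H^1(\RR^3)$ and the weight by
\begin{equation}\label{eq:weight}
-\Delta\phi+\delta^{-2}1_D\,\phi=1_E,\qquad\tau=1+\delta^{-2}\phi .
\end{equation}
By the maximum principle, $\phi$ lies between $0$ and the Newtonian potential of $1_E$. So $0\le\phi\le C|E|^{2/3}$. Since $\phi$ is the potential of $1_E-\delta^{-2}1_D\phi$ and is nonnegative near infinity, $\delta^{-2}\int_D\phi\le|E|$. Thus $T\le2|E|$. The set $D$ contains a ball of radius $\delta/2$, so $\delta^3\le C\m(D)$. For small $m_0$ we therefore have $\delta^2\tau=\delta^2+\phi\le1$, and the layer is slow.

By Proposition \ref{pr:upper} it suffices to verify \eqref{eq:damp}. The positive function $\tau$ satisfies $|\Delta\tau|\le\delta^{-2}\tau$ in $\RR^3$. Harnack's inequality and the interior gradient estimate on balls of radius $\delta$ \cite[Chapter 8]{GT} give $|\nabla\tau|\le C\tau/\delta$, that is, $|\nabla\phi|\le C\delta\tau$. Testing \eqref{eq:weight} with $\phi|v|^2$ and using Young's inequality, we get
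\[
\|v\nabla\phi\|_{L^2}^2\le2\int_E\phi|v|^2+4\int\phi^2|\nabla v|^2\le C|E|^{2/3}\|v\|_*^2,
\]
because $\phi\le\delta^2\tau\le1$. Testing with $|v|^2$ now gives
\begin{align*}
\int_E|v|^2&\le\int_D\tau|v|^2+2\int|\nabla\phi||v||\nabla v|\\
&\le\int_D\tau|v|^2+C\int_D\delta\tau|v||\nabla v|+2\|v\nabla\phi\|_{L^2}\|\nabla v\|_{L^2(B\setminus D)} .
\end{align*}
This implies \eqref{eq:damp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
We may assume that $\V<\infty$. Let $V>\V$, and apply Lemma \ref{le:fields} with the slow content $(\epsilon I,1)$, $0<\epsilon<1$. Letting $\epsilon\to0$ in \eqref{eq:closeX} gives $|K|\le CV$. For a Lipschitz function $\psi$ vanishing outside $B$, write
\[
\int_{B\setminus K}\p_j\psi=\int_{B\setminus K}(e_j-X_j)\cdot\nabla\psi+\int_BX_j\cdot\nabla\psi-\int_KX_j\cdot\nabla\psi .
\]
The last term tends to zero with $\epsilon$, and $\|\psi\|_{L^2(K)}\le CV^{1/2}\|\psi\|_\infty$. Hence
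\begin{equation}\label{eq:star}
\Big|\int_{B\setminus K}\p_j\psi\Big|\le C\big(V^{1/2}\|\psi\|_{H^1(B\setminus K)}+V\|\psi\|_\infty\big).
\end{equation}
Let $\varphi\in\mathcal T$, and put $a=\|\varphi\|_{L^2(B\setminus K)}$ and $b=\|\nabla\varphi\|_{L^2(B\setminus K)}$. With $j=1$ and $\psi=x_1\varphi^2$, inequality \eqref{eq:star} gives
\[
a^2\le C\big(ab+V^{1/2}(a+b)+V\big),\qquad\text{so}\qquad a\le C(b+V^{1/2}).
\]
With $\psi=\varphi$ it then gives
\[
\int_{B\setminus K}(2\p_j\varphi-|\nabla\varphi|^2)\le C(V^{1/2}b+V)-b^2\le CV .
\]
Lemma \ref{le:dual} yields $\m(K)\le CV$, and we let $V\downarrow\V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sets}]
(i) By Theorem \ref{th:main} we must show that $\m(\Gamma_\delta)\to0$ if and only if $\Gamma$ is removable. Criteria of this kind are classical \cite{AB,Hed}, and we include the short argument.

Suppose that $\m(\Gamma_\delta)\to0$. Then $|\Gamma|=0$. Let $v\in H^1(\RR^3\setminus\Gamma)$ and $\varphi\in C_c^\infty(\RR^3)$. The minimizing fields $J_j^\delta$ are divergence free and vanish near $\Gamma$, so $\int J_j^\delta\cdot\nabla(v\varphi)=0$. In the limit $\int(\varphi\,\p_jv+v\,\p_j\varphi)=0$, which means that $v\in H^1(\RR^3)$.

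Suppose next that $|\Gamma|=0$ but $\m(\Gamma_\delta)\not\to0$. By Lemma \ref{le:dual} there are an index $j$, a sequence $\delta\to0$ and $\varphi_\delta\in\mathcal T$ with
\[
\int_{B\setminus\Gamma_\delta}(2\p_j\varphi_\delta-|\nabla\varphi_\delta|^2)\ge c>0 .
\]
The fields $1_{B\setminus\Gamma_\delta}\nabla\varphi_\delta$ are then bounded in $L^2$. Passing to weak limits, we obtain a compactly supported $\varphi\in H^1(\RR^3\setminus\Gamma)$ with $\int\p_j\varphi\ge c/2$. Such a function is not in $H^1(\RR^3)$, so $\Gamma$ is not removable.

(ii) We have $P\ge4\pi\delta^2/3$, so $\tau\ge1$. Also $\delta^2\tau\le P\le1$, so the layer is slow, and $T=P^{3/2}$. The set $E$ of Lemma \ref{le:hull} satisfies $|E|^{1/3}\le CP^{1/2}=C\delta\tau$. The embedding $W^{1,1}(\RR^3)\subset L^{3/2}$, applied to $|v|^2$, gives
\[
\int_E|v|^2\le C|E|^{1/3}\int|v||\nabla v|\le C\int_D\delta\tau|v||\nabla v|+C|E|^{1/3}\|v\|_*^2 .
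\]
Thus \eqref{eq:damp} holds, and Proposition \ref{pr:upper} gives $\V\le CP^{3/2}$. For a curve of length $l\ge\delta$ one has $P\le Cl\delta$.

(iii) For $n\ge1$ choose $\delta_n\le2^{-n-4}$ with $\varepsilon(\delta_n)\le4^{-n}$. Put $r_n=(2^{-n}\delta_n)^{1/2}$, so that $\delta_n\le r_n\le2^{-n-2}$. Let $\Gamma\subset\{x_3=0\}$ be the graph over $[0,3/4]$ of the following continuous function. On each interval $[2^{-n},2^{-n}+r_n]$ it consists of $\lceil8r_n/\delta_n\rceil$ congruent triangular teeth of height $r_n$, and elsewhere it is zero. The length of $\Gamma$ is at most $1+C\sum_nr_n^2/\delta_n<\infty$.

The open set $\Gamma_{\delta_n/2}$ contains a closed square of side $r_n$. The unit square is not removable, so by the proof of (i) its neighborhoods have virtual mass at least some $c>0$. By scaling, monotonicity and Theorem \ref{th:main}(ii),
\[
\V_*(\delta_n)\ge c\,r_n^3\ge c\,2^{n/2}\varepsilon(\delta_n)\,\delta_n^{3/2}.\qedhere
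\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:assouad}]
By \eqref{eq:assouad}, $|\Gamma_\delta|/\delta\le C\delta^{2-s}$. For small $\delta$, Lemma \ref{le:hull} therefore provides an extension set $E\subset\Gamma_{A\delta}$. For each fixed $a>0$ the volumes $|\Gamma_{a\delta}|$ and $|\Gamma_\delta|$ are comparable. Hence $\mu=|E|+|D|$ is comparable to $|\Gamma_\delta|$.

Let $\{z_i\}$ be a maximal $\delta$-separated subset of $\Gamma$, and let $a\ge1$. The balls of radius $(a+1)\delta$ about the $z_i$ cover $\Gamma_{a\delta}$ with bounded overlap. A function $v\in H^1(B)$ that vanishes on $K$ vanishes on the concentric balls of radius $\lambda\delta$. The $L^1$ Poincar\'e inequality for $|v|^2$ on each ball thus gives
\begin{equation}\label{eq:local}
\int_{\Gamma_{a\delta}}|v|^2\le C_a\,\delta\int_{\Gamma_{(a+1)\delta}}|v||\nabla v| .
\end{equation}
Since $\delta\le C|E|^{1/3}$, the case $a=A$ implies \eqref{eq:damp}. Proposition \ref{pr:upper} gives the upper bound, together with $\en w\le C\mu^{1/2}$ for $w=u-\chi^2f$ and $f=e^{i\omega x\cdot d}$.

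For the lower bound, compare maximal $a\delta$- and $A\delta$-separated subsets of $\Gamma$. By \eqref{eq:assouad}, $|\Gamma_{A\delta}|\le C(A/a)^{3-s}|\Gamma_{a\delta}|$ for $a\ge A$. So we can fix $a$ such that $|\Gamma_{a\delta}\setminus E|\ge|\Gamma_\delta|$. Apply \eqref{eq:local} to $v=\chi u$. The bound on $w$ implies
\[
\|u\|_{H^1(\Gamma_{(a+1)\delta}\setminus D)}+\delta\|\nabla(\chi u)\|_{L^2(D)}\le C\mu^{1/2}.
\]
Hence the right side of \eqref{eq:local} is at most $C\mu^{1/2}\|u\|_{L^2(L)}+C\delta\mu$. Outside $E$ we have $v=f+\tilde w$, where $|f|=1$ and $\|\tilde w\|_{L^6(B)}^2\le C\mu$. By H\"older's inequality the left side is at least $\frac12|\Gamma_\delta|-C\mu^{5/3}$. For small $\delta$ it follows that $\|u\|_{L^2(L)}^2\ge c|\Gamma_\delta|$, and \eqref{eq:optical} completes the proof.
\end{proof}

\section{Regularized partial-cloak}

Let $\Gamma$ be any nonempty compact subset of the plane $\{x_3=0\}$, and put $n=e_3$. Let $K=\Gamma_{\delta/2}$ and $D=\Gamma_\delta\subset B_R$. We assume that $L$ carries a lossy layer of thickness $\delta$ and weight $1$ that is invariant under the reflection $x_3\mapsto-x_3$. This covers the construction of \cite[Section 5]{DLU}, where $\Gamma$ is a square.

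\begin{thm}\label{th:flat}
There are $\delta_0,C>0$, depending only on $R$, $\I$ and $\lambda$, such that for $\delta<\delta_0$, every content and every $\omega\in\I$,
\begin{equation}\label{eq:flat}
|u_\infty(\hat x,d)|\le C\big(|\hat x\cdot n|\,|d\cdot n|+\delta\big),\qquad\hat x,d\in\mathbb S^2 .
\end{equation}
If $\Gamma$ contains a disk, then also
\begin{equation}\label{eq:flatlow}
\Im u_\infty(d,d)\ge c\big(|d\cdot n|^2+\delta\big),\qquad d\in\mathbb S^2,
\end{equation}
where now $c>0$ and $\delta_0$ depend on the radius of the disk as well.
\end{thm}

\begin{rem}
Estimate \eqref{eq:flat} implies the bound $C(|d\cdot n|+\delta)$ of \cite[Theorem 5.1]{DLU}. It also shows that the accuracy $\delta$ is retained when both apertures are opened to width $\delta^{1/2}$. By \eqref{eq:flatlow}, this width is optimal.
\end{rem}

\subsection{Uniform estimates}
We keep the notation of Section 4.1. In particular $w=u-\chi^2f$, and now $T=|D|\le C\delta$. Parity refers to the variable $x_3$. Write $x=(x',x_3)$ and $Z_t=\{|x'|<5R/2,\ |x_3|<t\}$. Each vertical line meets $D$ in a single interval, possibly empty, which is centered on the plane. Integration along these lines gives, for $\delta\le R/2$,
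\begin{equation}\label{eq:vert}
\|v\|_{L^2(Z_t\setminus D)}^2\le Ct\,\|v\|_{H^1(B\setminus D)}^2,\qquad0<t\le R .
\end{equation}

\begin{lem}\label{le:flatstab}
For each $\varepsilon>0$ there are $C_\varepsilon$ and $\delta_\varepsilon$ such that
\begin{equation}\label{eq:rellich}
\|w\|_{L^2(B\setminus D)}\le\varepsilon\en w+C_\varepsilon\|u_\infty\|_{L^2}\qquad\text{for }\delta<\delta_\varepsilon .
\end{equation}
For small $\delta$ one has $\en w\le C\|\ell_f\|\le C[f]$. If $f$ is even, then $\|\ell_f\|\le C\delta^{1/2}[f]$.
\end{lem}

\begin{proof}
If \eqref{eq:rellich} fails, there is a sequence with $\delta_m\to0$, $\en{w_m}=1$ and $\|w_m\|_{L^2(B\setminus D_m)}\ge\varepsilon$, whose amplitudes tend to zero. A subsequence converges locally uniformly on the connected set $\RR^3\setminus\{|x'|\le R,\ x_3=0\}$ to a radiating solution with zero amplitude. The limit vanishes by Rellich's lemma and analyticity. Together with \eqref{eq:vert} for small $t$, this is a contradiction. Combining \eqref{eq:rellich} with \eqref{eq:abs}, \eqref{eq:garding} and \eqref{eq:l1}, we get $\en w\le C\|\ell_f\|\le C[f]$.

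Let $f$ be even. Then $\ell_f^0(\varphi)$ does not change if $\varphi$ is replaced by the even part of $\zeta\varphi$. For such a $\varphi$, put $\tilde\varphi(x)=\varphi(x',2\delta-|x_3|)$ in $Z_\delta$ and $\tilde\varphi=\varphi$ elsewhere. Then $\tilde\varphi\in H^1(B)$ and $\|\tilde\varphi\|_{H^1(B)}\le C\|\varphi\|_{H^1(B\setminus D)}$. Formula \eqref{eq:swap} with $E=Z_\delta$ and \eqref{eq:l1} give the last assertion.
\end{proof}

The next lemma concerns one particular symmetric content, which will serve for comparison.

\begin{lem}\label{le:ref}
If the content is $(I,1+i)$ and $\delta$ is small, then $\|u\|_{L^2(D)}\le C\delta^{1/2}[f]$ for every incident field $f$.
\end{lem}

\begin{proof}
Let $[f]=1$, so that $\|u\|_{H^1(B\setminus D)}\le C$ by Lemma \ref{le:flatstab}. The operator $\mathcal R=(1-\dv\sigma\nabla)^{-1}$ is self-adjoint on $L^2(\RR^3)$ and has norm at most $1$. The function $y=\zeta u$ satisfies $y=\mathcal R(py)+\mathcal RF$, where
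\[
p=(1+\omega^2q)1_D,\qquad F=(1+\omega^2)y1_{D^c}-2\nabla\zeta\cdot\nabla u-u\Delta\zeta .
\]
Multiply by $\overline{py}$, integrate and take imaginary parts. The term containing $\mathcal R(py)$ is real, and $\Im p\ge c$ in $D$. Therefore $\|u\|_{L^2(D)}\le C\|\mathcal RF\|_{L^2(D)}$.

Let $\Omega=\{|x_3|>\delta\}$, and split $F=F_1+F_2$ with $F_1=F1_\Omega$. Then $\|F_1\|_{L^2}\le C$. By \eqref{eq:vert} and interior regularity on the support of $\nabla\zeta$, we have $\|F_2\|_{L^2}\le C\delta^{1/2}$. Since $|D|\le C\delta$, it suffices to show that $W=\mathcal RF_1$ is uniformly bounded.

We may take $F_1$ real. For $t>0$ let $a(t)=|\Omega\cap\{W>t\}|$. Test the equation with $(W-t)_+$, and use the Sobolev inequality on the two half-spaces that form $\Omega$, where $\sigma=I$. This gives $\|(W-t)_+\|_{L^6(\Omega)}\le Ca(t)^{1/3}$, and hence
\[
a(t')\le C(t'-t)^{-6}a(t)^2\qquad(t'>t).
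\]
Since $a(1)\le C$, Stampacchia's lemma \cite[Lemma II.B.1]{KS} gives $a(t_0)=0$ for some $t_0\le C$. The same test with $t=t_0$ now shows that $(W-t_0)_+=0$ in all of $\RR^3$. The argument applies to $-W$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{th:flat}}
Split $f=e^{i\omega y\cdot d}$ and $g=e^{-i\omega y\cdot\hat x}$ into their even and odd parts. Then $[f_o]\le C|d_3|$ and $[g_o]\le C|\hat x_3|$. Lemma \ref{le:flatstab} and \eqref{eq:far} give
\[
|\F(f_e,g_e)|\le C\delta,\qquad|\F(f_o,g_o)|\le C|d_3||\hat x_3| .
\]
The mixed terms need not vanish, because the content need not be symmetric.

Let $u$ be the total field for $f_e$. Let $v$ be the total field for $g_o$ with the content of Lemma \ref{le:ref}. By Lemmas \ref{le:flatstab} and \ref{le:ref}, both have norm at most $C\delta^{1/2}$ in $L^2(L)$. The pairing $\int_{\p B}(a\,\p_\nu b-b\,\p_\nu a)$ vanishes when $a$ and $b$ are both entire or both radiating. It also vanishes for $a=f_e$ and $b=v-g_o$, which have opposite parities. Put $\psi=3\chi^2-2\chi^3$. The two media agree outside $K$, so testing the equations with $\psi u$ and $\psi v$ gives
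\[
\F(f_e,g_o)=\int_{\p B}(u\,\p_\nu v-v\,\p_\nu u)=6\int_L\chi(1-\chi)\,\sigma\nabla\chi\cdot(u\nabla v-v\nabla u).
\]
Testing the equation of $u$ with $\chi^2(1-\chi)^2\bar u$ gives
\[
\int_L\chi^2(1-\chi)^2\sigma\nabla u\cdot\nabla\bar u\le C\|u\|_{L^2(L)}^2,
\]
and likewise for $v$. Hence $|\F(f_e,g_o)|\le C\|u\|_{L^2(L)}\|v\|_{L^2(L)}\le C\delta$. By reciprocity, $\F(f_o,g_e)=\F(g_e,f_o)$ obeys the same bound. This proves \eqref{eq:flat}.

Now let $\Gamma$ contain a disk $U$. Over $U$, the sets $D$ and $K$ are the slabs $|x_3|<\delta$ and $|x_3|<\delta/2$. Let $u$ be the total field for the plane wave $f$. By Lemma \ref{le:flatstab}, $\en w\le C(|d_3|+\delta^{1/2})$. Choose $0\le\eta\in C_c^\infty(U\times(-R,R))$ that is independent of $x_3$ for $|x_3|\le R/2$ and not identically zero there. Put $\varphi=\eta e^{-i\omega x'\cdot d'}$, and test the equation of $u$ with $\chi^2\varphi1_{\{x_3>0\}}$. The integral over $L$ is $O(\delta^{1/2})$. Integrating by parts in $\{x_3>\delta\}$, we find
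\[
\Big|i\omega d_3e^{i\omega d_3\delta}\int_U\eta(x',0)\,dx'+\int_{\{x_3>\delta\}}w\,(\Delta+\omega^2)\varphi\Big|\le C\delta^{1/2}.
\]
Using \eqref{eq:rellich} with a small fixed $\varepsilon$, we deduce that
\[
|d_3|\le C\big(\|u_\infty\|_{L^2}+\delta^{1/2}\big).
\]
If $\|u_\infty\|_{L^2}^2\ge\delta$, then \eqref{eq:flatlow} follows from \eqref{eq:optical}. Otherwise $|d_3|+\en w\le C\delta^{1/2}$. The trace of $w$ on $U\times\{\delta\}$ is then $O(\delta^{1/2})$ in $L^2$, and $\delta\|\nabla(\chi u)\|_{L^2(D)}\le C\delta^{1/2}$. For small $\delta$ we obtain
\[
\tfrac12|U|\le\int_U|u(x',\delta)|^2dx'\le2\|\chi u\|_{L^2(D)}\|\p_3(\chi u)\|_{L^2(D)}\le C\delta^{-1/2}\|u\|_{L^2(L)} .
\]
Thus $\|u\|_{L^2(L)}^2\ge c\delta$, and \eqref{eq:optical} gives \eqref{eq:flatlow} in this case too. \qed

\end{document}
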